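\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Simultaneous Inference for Functional Time Series\\ with Informative Sensor Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional time series recorded by sensors have gaps. Available confidence bands for the mean function require these gaps to be independent of the signal, although sensors often fail because of the quantity they measure. We show that no independence is needed for the failures, provided that the repairs are understood. The failure hazard may be an arbitrary, unknown functional of the whole signal path, bounded by a constant $\lambda$. The repair hazard is at least $\kappa$, and it is either known or follows a regression model in observed covariates. We prove that the mean function is identified, and we determine exactly when it can be covered at the parametric rate: for $N$ curves of H\"older order $H$, simultaneous confidence bands of width $N^{-1/2}$ exist if and only if
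\[
2H>\frac{\lambda}{\lambda+\kappa}.
\]
Above this threshold we obtain a functional central limit theorem and bands with asymptotically exact coverage under serial dependence. Below it, the optimal width is $N^{-1/2}\exp(\Theta(\sqrt{\log N}))$. The upper bounds hold conditionally on the signal, in finite samples, and without stationarity.
\end{abstract}

\section{Introduction}

This article concerns functional data whose missing parts are related to their values. A typical example is a series of daily pollution profiles $X_1(\cdot),\dots,X_N(\cdot)$ from a sensor that breaks down from time to time. If dust clogs the instrument, the gaps fall preferentially into polluted hours. The average of the available measurements then understates pollution, however long the record, and a confidence band around it misses the mean.

Inference for partially observed functions has mostly been developed for observation patterns that are independent of the curves; see Kraus (2015, 2019). Under this hypothesis, Bastian and Kutta (2026) and Sun, Cai and Hu (2026) construct simultaneous confidence bands (SCBs) for functional time series. The former allow serial dependence in the gaps, illustrate it with a sensor that alternates between random failures and repairs, and raise the question of when bands of width $N^{-1/2}$ are possible. Ofner et al.\ (2025) test the independence hypothesis, but there are few options once it is rejected. Liebl and Rameseder (2019) treat smooth independent curves whose gaps depend only on a polynomial component, assuming that some point is always observed. Aue, H\"ormann and Ofner (2026) use likelihood methods for Gauss--Markov curves with dropout triggered by observed values. Sang, Kong and Yang (2022) allow observation times that are explained by the observed history. To our knowledge, no SCB is available when the gaps depend on unobserved values in an unspecified way.

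Our starting point is that the two ends of a gap have different causes. A failure may be caused by the signal. A repair is the work of a technician or a restart routine, and neither can see the signal while the sensor is down. We therefore model the repairs and assume nothing about the failures except a bound on their hazard.

\textit{Our first contribution is to show that the sample mean of the complete curves can then be recovered uniformly, at a rate of $N^{-1/2+o(1)}$, for every H\"older continuous signal.} This needs no distributional model, stationarity or weak dependence. In particular, the mean function is identified.

\textit{Our second contribution is an SCB of width $N^{-1/2}$ with asymptotically exact coverage.} It allows serial dependence and an estimated repair model, needs only two moments, and avoids the estimation of a long-run covariance.

\textit{Our third and main contribution is a characterization, over all procedures, of when this width is attainable.} Let $\lambda$ bound the failure hazard, let $\kappa$ be the repair hazard, and put
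\begin{equation}\label{e:a}
a:=\frac{\lambda}{\lambda+\kappa}.
\end{equation}
This is the fraction of time that the sensor would spend out of order if it always failed at the maximal rate. Root-$N$ bands exist exactly when the H\"older exponent satisfies $2H>a$. Since $a<1$, curves as regular as Brownian motion always qualify. For rougher curves the answer depends on the reliability of the sensor. With independent gaps there is no such threshold.

Section \ref{sec:math} contains the method and the three main theorems. All proofs are in the Supplement. The paper is theoretical and contains no numerical study.

\subsection{Notation}
We write $|f|_\infty$ for the supremum norm on $[0,1]$ and $\|Z\|_2$ for the $2$-norm of a random variable. Constants $C$ may change from line to line and never depend on $N$ or on a resolution level.

For a dyadic interval $I\subset[0,1]$, the Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Dyadic intervals are open on the right, except at $1$. We put $D_I(f)=|I|^{-1}\int fh_I$. An extra index $*$ stands for $h_*=1$ and $D_*(f)=\int f$. The set $\mathcal I_j$ consists of the dyadic intervals of length $2^{-j}$, with $*$ added to $\mathcal I_0$. Every $f\in\mathcal C[0,1]$ is the uniformly convergent sum $\sum_{j\ge0}\sum_{I\in\mathcal I_j}D_I(f)h_I$. The uniform closure $\mathbb B$ of the span of the $h_I$ is thus a separable Banach space containing $\mathcal C[0,1]$.

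\section{Mathematical Theory}\label{sec:math}

In Section \ref{sec:rec} we construct an estimator and compare it with the sample mean of the complete curves. Section \ref{sec:scb} turns it into a confidence band, and Section \ref{sec:opt} shows that its smoothness requirement is necessary.

\subsection{Recovering the sample mean under informative failures}\label{sec:rec}

Let $\{X(u):u\in\R\}$ be the signal, with time measured in days. The daily curves and their average are
\[
X_i(t)=X(i-1+t),\qquad \bar X_N(t)=\frac1N\sum_{i=1}^NX_i(t),\qquad t\in[0,1].
\]
The sensor state $O(u)\in\{0,1\}$ is right-continuous and has finitely many jumps on bounded intervals. We observe $(O(u),O(u)X(u))$ for $-1\le u\le N$. Jumps to $0$ are \emph{failures} and jumps to $1$ are \emph{repairs}, with counting measures $\mathsf F$ and $\mathsf R$. Intensities refer to the filtration
\[
\G_u=\sigma(X)\vee\sigma(O(v):v\le u),
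\]
which contains the entire signal from the outset. We make the following assumptions.
\begin{enumerate}
\item[(A)] (Failures) $\mathsf F$ has intensity $\lambda_uO(u-)$, where the unknown predictable process $\lambda_u$ is bounded by a constant $\lambda>0$.
\item[(B)] (Repairs) $\mathsf R$ has intensity $\kappa_u(1-O(u-))$, where $\kappa_u$ is predictable and $0<\kappa\le\kappa_u\le\bar\kappa$. The values of $\kappa_u$ during outages are known.
\item[(C)] (Continuity) For some $H\in(0,1]$ and all $i$, almost surely
\[
L_i:=\sup_{u\in[i-2,i]}|X(u)|+\sup_{u\ne v\in[i-2,i]}\frac{|X(u)-X(v)|}{|u-v|^H}<\infty .
\]
\end{enumerate}

\begin{rem}(Discussion of Assumptions)\label{rem:ass}
Under (A), failures may depend on past, present and future values of the signal, observed or not. The bound $\lambda$ does exclude scheduled downtime and immediate censoring above a detection limit. Under (B), the repair hazard may depend on the time of day, the length of the outage so far, or earlier readings. It will be estimated in Section \ref{sec:scb}. Some such knowledge is indispensable: if $\kappa_u$ is only known to lie in $[\kappa,(1+\eta)\kappa]$, the mean is not identified, however small $\eta>0$ is (Section \ref{sec:nonid}).
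\end{rem}

\begin{ex}(Missingness schemes)
Constant $\lambda_u$ and $\kappa_u$ give the alternating exponential scheme of Bastian and Kutta (2026). Keeping $\kappa_u=\kappa$, we may now take $\lambda_u=f(X(u))$ or $\lambda_u=f(\int_{u-1}^uX)$ for any bounded measurable $f\ge0$. The usual pointwise estimator can then be inconsistent. For instance, let $X_i=\xi_i\psi$, with independent symmetric signs $\xi_i$ and a bump $\psi\ge0$ vanishing at $0$ and $1$. Let the sensor fail at rate $\lambda$ on days with $\xi_i=1$ and never on the other days. Then $\E X_i=0$, whereas $\E[X_i(t)\mid O(i-1+t)=1]<0$ wherever $\psi(t)>0$.
\end{ex}

We estimate the Haar coefficients of the curves one at a time, in three steps.

\medskip
\textit{I) Repairs as probes.} The value of the signal at a repair time is observed. By (B), the observable random measure
\begin{equation}\label{e:Lambda}
\Lambda(du):=O(u)\,du+\kappa_u^{-1}\mathsf R(du)
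\end{equation}
differs from Lebesgue measure by a martingale. Hence $Z_{*,i}:=\int_{i-1}^iX\,d\Lambda$ is unbiased for $D_*(X_i)$, whatever caused the failures.

\medskip
\textit{II) Anchors and weights.} Applied to a Haar coefficient on an interval of length $\epsilon$, step I) has a variance of order $1/\epsilon$. The remedy is to subtract a nearby observed value of the signal. Such a value need not exist, so we reweight the data in favor of timely repairs.

Let $I\in\mathcal I_j$ be an interval and $\epsilon=2^{-j}$. On day $i$, this interval occupies the time from some $c$ to $c+\epsilon$. The \emph{anchor} is
\[
T:=\inf\{u\ge c-\epsilon:O(u)=1\}.
\]
For a tuning parameter $\gamma\in[0,1)$, let $g(s)=\max(s,\epsilon)^{-\gamma}$ and $G(y)=\int_0^yg(s)\,ds$. Consider the outages $[F,R)$ that intersect $[c-1,c-\epsilon]$, replacing $F$ by $c-1$ if $F<c-1$. Each receives the factor
\begin{equation}\label{e:w}
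w(F,R):=\frac{g(c-R)}{G(c-F)}\cdot\frac{\I\{R<c\}}{\kappa_R\exp(-\int_F^R\kappa_u\,du)}.
\end{equation}
This is the ratio of a density supported before $c$ to the true density of the repair time. Let $n$ be the number of these outages and $W$ the product of their factors, with $W=1$ if $n=0$. Then $W$ vanishes unless $T\le c$. We define
\begin{equation}\label{e:Z}
Z_{I,i}:=\frac W\epsilon\int_c^{c+\epsilon}h_I(u-i+1)\{X(u)-X(T)\}\,\Lambda(du).
\end{equation}
This observable variable is unbiased for $D_I(X_i)$ for every $\gamma$. If $\gamma\ge a$, its variance is at most of order $\epsilon^{2H-\gamma}$ (Lemma \ref{lem:Z}).

\medskip
\textit{III) Truncation.} The weights are heavy-tailed, so we truncate. With $\phi(y)=\max\{-1,\min\{y,1\}\}$ and a confidence parameter $x\ge1$, let
\begin{equation}\label{e:muhat}
\hat\mu:=\sum_{j\ge0}\sum_{I\in\mathcal I_j}\hat D_Ih_I,\qquad
\hat D_I:=\frac1{N\theta_j}\sum_{i=1}^N\phi(\theta_jZ_{I,i}),\qquad
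\theta_j:=(j+1)^3\sqrt{x/N}.
\end{equation}
The series converges uniformly because $|\hat D_I|\le1/\theta_j$.

\begin{theo}\label{th:rec}
Assume (A)--(C), let $N\ge3$, and put $\bar L_N^2=N^{-1}\sum_{i=1}^NL_i^2$. Conditionally on $X$, each of the following bounds holds with probability at least $1-e^{-x}$.
\begin{itemize}
\item[i)] If $a\le\gamma<\min\{2H,1\}$, then
\[
|\hat\mu-\bar X_N|_\infty\le C(1+\bar L_N^2)\sqrt{x/N}.
\]
\item[ii)] If $\gamma=0$, then for any values of $H$ and $a$,
\[
|\hat\mu-\bar X_N|_\infty\le C(1+\bar L_N^2)\sqrt{x/N}\,\exp\big(C\sqrt{\log N}\big).
\]
\end{itemize}
The constant $C$ depends only on $\lambda,\kappa,\bar\kappa,H$ and $\gamma$.
\end{theo}

The estimator in ii) uses no knowledge of $\lambda$ or $H$. It is uniformly consistent for $\mu=\E X_i$ whenever $\bar X_N$ is and $\bar L_N=O_\PR(1)$.

\begin{rem}(Local inference)
The signal in Theorem \ref{th:rec} may be non-stationary or deterministic. Suppose that $L_i\le L$, and apply i) with $x=\log(N^2/\alpha)$ to every run of $k\ge3$ consecutive days. With probability at least $1-\alpha$, all these running means are recovered simultaneously, with uniform error at most $C(1+L^2)\sqrt{\log(N^2/\alpha)/k}$. This gives a conservative finite-sample multiscale test of whether any running mean exceeds a given threshold at any time of day.
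\end{rem}

\subsection{Simultaneous confidence bands}\label{sec:scb}

We turn to the mean $\mu=\E X_i$ of a stationary series. The repair hazard no longer needs to be known.
\begin{enumerate}
\item[(B')] (Repair model) $\mathsf R$ has the intensity in (B), with $\kappa_u=\exp(\beta^\top z_u)$. Here $\beta\in\R^d$ is unknown, and $z_u$ is bounded, predictable and observed. The matrix $\Sigma=\E\int_0^1z_uz_u^\top\kappa_u(1-O(u))\,du$ is invertible.
\item[(D)] (Stationarity) $(X,O,z)$ is stationary and ergodic under the shift by one day, and $\E L_1^2<\infty$.
\item[(E)] (Complete curves) There is a centered Gaussian $U\in\mathcal C[0,1]$ such that, for each $K$, the sums of $N^{-1/2}(X_i-\mu)$ over $K$ consecutive blocks of $N$ days converge jointly in law to $K$ independent copies of $U$.
\end{enumerate}
Assumption (E) does not involve the sensor. Given (C) and (D), it holds for independent curves, and under geometrically decaying physical dependence as used by Bastian and Kutta (2026); see Lemma \ref{lem:E}.

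Let $\hat\beta$ maximize the concave log-likelihood
\[
b\mapsto\int_0^Nb^\top z_u\,\mathsf R(du)-\int_0^Ne^{b^\top z_u}(1-O(u))\,du .
\]
In this section, $\hat\mu$ is computed with $x=1$ and with $\exp(\hat\beta^\top z_u)$ in place of $\kappa_u$.

To calibrate the band, fix $\alpha\in(0,1)$ and an integer $K$ such that $\alpha K$ is an integer. Compute $\hat\mu^{(1)},\dots,\hat\mu^{(K)}$ separately on $K$ consecutive blocks of $\lfloor N/K\rfloor$ days. Let $\tilde\mu$ be their average and put
\[
\hat\Delta_k:=\frac{\hat\mu^{(1)}+\dots+\hat\mu^{(k)}-k\hat\mu^{(k+1)}}{\sqrt{Kk(k+1)}},\qquad 1\le k\le K-1.
\]
With $\hat q$ the $(\alpha K)$th largest of the norms $|\hat\Delta_k|_\infty$, the band is $\hat C^\pm(t):=\tilde\mu(t)\pm\hat q$.

\begin{theo}\label{th:scb}
Assume (A), (B') and (C)--(E), and let $a\le\gamma<\min\{2H,1\}$. Then
\[
\sqrt N(\hat\mu-\mu)\overset d\to U+V\quad\text{in }\mathbb B,
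\]
where $V$ is centered Gaussian and independent of $U$. If $U+V$ is not identically zero, then $\hat q=O_\PR(N^{-1/2})$ and
\[
\lim_{N\to\infty}\PR\big(\hat C^-(t)\le\mu(t)\le\hat C^+(t)\text{ for all }t\in[0,1]\big)=1-\alpha .
\]
\end{theo}

Thus $U$ is the error that we would make with complete data, and $V$ is the additional error due to the outages.

\subsection{Characterizing when root-$N$ bands are possible}\label{sec:opt}

Both root-$N$ results require $2H>a$. We now show that every procedure requires it. Fix $H,L,\lambda,\kappa$ and $\alpha\in(0,1/2)$. Let $\mathcal P_N$ be the class of laws that satisfy (A)--(C) with $\kappa_u\equiv\kappa$ and $L_i\le L$, and whose curves have a common mean $\mu$ with
\[
\E|\bar X_N-\mu|_\infty\le LN^{-1/2}.
\]
The last condition ensures that complete data would allow root-$N$ bands. A band is \emph{honest} if it covers $\mu$ with probability at least $1-\alpha$ under every law in $\mathcal P_N$. Let $r_N$ be the infimum of all $r$ for which some estimator $\check\mu$ gives an honest band $\check\mu\pm r$.

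\begin{theo}\label{th:opt}
There are constants $c_0,C>0$ such that the following holds for large $N$.
\begin{itemize}
\item[i)] If $2H>a$, then $c_0\le\sqrt N\,r_N\le C$.
\item[ii)] If $2H\le a$, then
\[
c_0(\log N)^{1/4}e^{\frac14(a-2H)\sqrt{\log N}}\le\sqrt N\,r_N\le C(\log N)^{3/4}e^{C(a-2H)\sqrt{\log N}} .
\]
\end{itemize}
In case ii), the lower bound extends to bands of any shape. There is a law $P_0\in\mathcal P_N$ under which, with probability at least $1-2\alpha-o(1)$, the maximal width of any honest band is at least $N^{-1/2}$ times the left-hand side.
\end{theo}

\begin{rem}(Details on Theorem \ref{th:opt})
The sequence $\sqrt N\,r_N$ is bounded if and only if $2H>a$, and $\log(\sqrt N\,r_N)\asymp\sqrt{\log N}$ if $2H<a$. We do not determine the constant in this last relation, nor the power of the logarithm at $2H=a$. Under $P_0$ the curves are i.i.d.\ and the sensor is independent of them, so the loss is the price of not knowing this independence.

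The exponent $a$ has the following origin. A failure at distance $s$ before the time of interest has probability at most $\lambda\,ds$, and it requires a weight of order $1/(\kappa s)$. Every dyadic range of distances therefore inflates the variance by a constant factor, and the factors compound to a power of $1/\epsilon$. The choice $g(s)=s^{-a}$ minimizes this power. In the lower bound, a failure hazard of about $a/s$ is used to hide the signal, and it produces the same power.
\end{rem}

\begin{rem}(Related Approaches)
The identity behind \eqref{e:Lambda} is the principle that Poisson arrivals see time averages (Wolff, 1982), in the form of inverse intensity weighting (Lin, Scharfstein and Rosenheck, 2004). Repairs play the role of the random follow-up of nonrespondents in Hansen and Hurwitz (1946) and Frangakis and Rubin (2001). Likelihood ratio weights for counting processes are used in causal inference (R{\o}ysland, 2011), and the loss of the root-$N$ rate through heavy-tailed weights is studied by Khan and Tamer (2010). The idea of working with increments appears in Liebl and Rameseder (2019). Our truncation follows Catoni (2012), the use of a fixed number of blocks is in the spirit of Ibragimov and M\"uller (2010), and the reduction from bands to testing is as in Low (1997). We believe that the anchored coefficients \eqref{e:Z} and the threshold \eqref{e:a} are new.
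\end{rem}

\section*{References}
{\small\setlength{\parindent}{0pt}
Aue, A., H\"ormann, S. and Ofner, M. (2026). Inference for sparsely sampled Gauss--Markov processes under outcome-dependent dropout. arXiv:2609.23617.\par
Bastian, P. and Kutta, T. (2026). Simultaneous inference for partially observed functional time series. arXiv:2606.31269.\par
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.\par
Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society.\par
Br\'emaud, P. (1981). \emph{Point Processes and Queues}. Springer.\par
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1148--1185.\par
Frangakis, C. E. and Rubin, D. B. (2001). Addressing an idiosyncrasy in estimating survival curves using double sampling in the presence of self-selected right censoring. \emph{Biometrics} 57, 333--342.\par
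Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.\par
Hansen, M. H. and Hurwitz, W. N. (1946). The problem of non-response in sample surveys. \emph{J. Amer. Statist. Assoc.} 41, 517--529.\par
Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28, 453--468.\par
Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.\par
Kraus, D. (2015). Components and completion of partially observed functional data. \emph{J. R. Stat. Soc. B} 77, 777--801.\par
Kraus, D. (2019). Inferential procedures for partially observed functional data. \emph{J. Multivariate Anal.} 173, 583--603.\par
Liebl, D. and Rameseder, S. (2019). Partially observed functional data: the case of systematically missing parts. \emph{Comput. Statist. Data Anal.} 131, 104--115.\par
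Lin, H., Scharfstein, D. O. and Rosenheck, R. A. (2004). Analysis of longitudinal data with irregular, outcome-dependent follow-up. \emph{J. R. Stat. Soc. B} 66, 791--813.\par
Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.} 25, 2547--2554.\par
Ofner, M., H\"ormann, S., Kraus, D. and Liebl, D. (2025). Testing the missing completely at random assumption for functional data. Preprint.\par
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.\par
R{\o}ysland, K. (2011). A martingale approach to continuous-time marginal structural models. \emph{Bernoulli} 17, 895--915.\par
Sang, P., Kong, D. and Yang, S. (2022). Functional principal component analysis with informative observation times. arXiv:2203.14760.\par
Sun, Cai and Hu (2026). Statistical inference for mean function of partially observed functional time series.\par
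Wolff, R. W. (1982). Poisson arrivals see time averages. \emph{Oper. Res.} 30, 223--231.\par
Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.\par}

\appendix
\section{Supplementary Material}

We use two standard facts about point processes (Br\'emaud, 1981, Chapters III and VI).

First, let $S$ be a fixed time or a jump time. Up to the next jump, the intensity is a $\G_S$-measurable function of time, and it is the conditional hazard of that jump. If $O(S)=1$, the next failure therefore has a conditional density bounded by $\lambda$. If $O(S)=0$, the next repair has conditional density
\begin{equation}\label{e:dens}
\kappa_u\exp\Big(-\int_S^u\kappa_v\,dv\Big)\ge\kappa e^{-\bar\kappa(u-S)} .
\end{equation}
Second, by Girsanov's theorem, a change of measure with a positive density process multiplies each intensity by the factor by which the density would jump at a point of that type.

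\subsection{Lemmas about Weights and Moments}

\begin{lem}\label{lem:W}
Under (A) and (B), the following hold for the conditional expectation $\E'=\E[\,\cdot\mid\G_{c-1}]$, uniformly in $c$ and $\epsilon$.
\begin{itemize}
\item[(i)] $\E'W=1$ and $\E'[3^nW]\le3e^{3\lambda}$.
\item[(ii)] If $\gamma\ge a$, then $\E'W^2\le C\epsilon^{-\gamma}$.
\item[(iii)] If $\gamma=0$ and $\eta\in(0,1]$, then $\E'W^{2-\eta}\le e^{C/\eta}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $p\in[1,2]$ and $\rho\ge1$. For an absolutely continuous, nondecreasing $M:[0,1]\to[1,\infty)$, define
\[
\mathcal KM(y)=\rho\Big(\frac{e^{\bar\kappa y}}\kappa\Big)^{p-1}\int_0^y\Big(\frac{g(s)}{G(y)}\Big)^pM(s)\,ds,\qquad\epsilon\le y\le1 .
\]
Let $W_m$ be the product of the first $\min(m,n)$ factors of $W$. We claim that, if $M'\ge\lambda\mathcal KM$ on $(\epsilon,1)$, then
\begin{equation}\label{e:super}
\E'\big[\rho^{\min(m,n)}W_m^p\big]\le\max\{M(1),\mathcal KM(1)\},\qquad m=0,1,\dots,\infty .
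\end{equation}

Let $S\in[c-1,c]$ be either $c-1$ or a repair time, with $O(S)=1$. Let $\Pi_S^m$ be the product of $\rho w^p$ over the first $m$ weighted outages after $S$, or over all of them if there are fewer. We show by induction that $\E[\Pi_S^m\mid\G_S]\le M(c-S)$. This is clear for $m=0$.

Let $[F,R)$ be the next outage. If $F>c-\epsilon$, then $\Pi_S^m=1$. Otherwise $\Pi_S^m=\rho w(F,R)^p\Pi_R^{m-1}$, which vanishes unless $R<c$. In this case the induction hypothesis and \eqref{e:dens} give $\E[\Pi_S^m\mid\G_F]\le\mathcal KM(c-F)$. Since $F$ has density at most $\lambda$,
\[
\E[\Pi_S^m\mid\G_S]\le1+\lambda\int_\epsilon^{\max(c-S,\epsilon)}\mathcal KM(y)\,dy\le M(c-S).
\]
If the sensor is off at $c-1$, the same computation with $F=c-1$ gives the bound $\mathcal KM(1)$. This proves \eqref{e:super} for finite $m$, and Fatou's lemma gives the case $m=\infty$.

(i) Take $p=1$, $\rho=3$ and $M(y)=e^{3\lambda y}$. Then $\mathcal KM\le3M$, which gives the second assertion. Each factor has conditional mean one at the start of its outage, so $\E'W_m=1$. By \eqref{e:super},
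\[
\E'|W-W_m|\le\E'[(W+W_m)\I\{n>m\}]\le C3^{-m}.
\]
Hence $\E'W=1$.

(ii) Take $p=2$, $\rho=1$ and $M(y)=\epsilon^{-\gamma}e^{\Phi(y)}/g(y)$, with $\Phi$ nondecreasing and zero on $[0,\epsilon]$. For $y\ge\epsilon$ we have $G(y)=(y^{1-\gamma}-\gamma\epsilon^{1-\gamma})/(1-\gamma)$, and so
\[
\frac{\lambda\mathcal KM(y)}{M(y)}\le\frac\lambda\kappa\,e^{\bar\kappa y}\frac{g(y)}{G(y)}
=\frac{\lambda(1-\gamma)}{\kappa y}\cdot\frac{e^{\bar\kappa y}}{1-\gamma(\epsilon/y)^{1-\gamma}} .
\]
The condition $\gamma\ge a$ says precisely that $\lambda(1-\gamma)/\kappa\le\gamma$. Since $M'/M=\gamma/y+\Phi'$, we may take
\[
\Phi'(y)=\frac\gamma y\Big(\frac{e^{\bar\kappa y}}{1-\gamma(\epsilon/y)^{1-\gamma}}-1\Big)\le C\big(1+\epsilon^{1-\gamma}y^{\gamma-2}\big).
\]
Then $\Phi(1)\le C$, so that $M(1)$ and $\mathcal KM(1)$ are at most $C\epsilon^{-\gamma}$.

(iii) Take $p=2-\eta$ and $\rho=1$. Here $g=1$ and $G(y)=y$, so $\mathcal KM(y)\le C_0y^{\eta-1}M(y)$ with $C_0=\max\{1,e^{\bar\kappa}/\kappa\}$. The choice $M(y)=\exp(\lambda C_0y^\eta/\eta)$ finishes the proof.
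\end{proof}

For the index $*$ we use the conventions $\epsilon=W=1$ and $n=0$.

\begin{lem}\label{lem:Z}
Under (A)--(C), $Z_{I,i}$ is $\G_i$-measurable, and for $p\in[1,2]$,
\[
\E[Z_{I,i}\mid\G_{i-2}]=D_I(X_i),\qquad
\E[|Z_{I,i}|^p\mid\G_{i-2}]\le CL_i^p\epsilon^{pH}\,\E[W^p\mid\G_{i-2}].
\]
\end{lem}

\begin{proof}
Note that $[c-1,c+\epsilon]\subset[i-2,i]$. Write $Z_{I,i}=WB$ and work on the event $\{T\le c\}$, outside of which $W=0$. The weight $W$ is $\G_T$-measurable. We have
\[
\Lambda(du)-du=\kappa_u^{-1}\{\mathsf R(du)-\kappa_u(1-O(u))\,du\},
\]
a martingale with predictable variation $\kappa_u^{-1}(1-O(u))\,du$. The integrand in $B$ is $\G_T$-measurable and bounded by $L_i(2\epsilon)^H$. Since $\int h_I=0$, it follows that $\E[B\mid\G_T]=D_I(X_i)$, which is at most $L_i\epsilon^H$ in absolute value.

The sensor is on at time $T$. Hence $\PR(O(u)=0\mid\G_T)\le2\lambda\epsilon$ for $u\in[c,c+\epsilon]$, and
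\[
\operatorname{Var}(B\mid\G_T)\le\epsilon^{-2}L_i^2(2\epsilon)^{2H}\kappa^{-1}\cdot2\lambda\epsilon^2\le CL_i^2\epsilon^{2H}.
\]
Both claims follow from Jensen's inequality and $\E'W=1$. For the index $*$, the same martingale gives the conditional mean $D_*(X_i)$ and a conditional variance of at most $L_i^2/\kappa$.
\end{proof}

\begin{lem}\label{lem:cat}
Let $p\in[1,2]$ and $\theta,y>0$. Suppose that $Y_i$ is $\G_i$-measurable, with $\E[Y_i\mid\G_{i-2}]\le d_i$ and $\E[|Y_i|^p\mid\G_{i-2}]\le v_i$ for $\sigma(X)$-measurable $d_i,v_i$. Then, conditionally on $X$, with probability at least $1-e^{-y}$,
\[
\frac1{N\theta}\sum_{i=1}^N\phi(\theta Y_i)\le\frac1N\sum_{i=1}^N(d_i+\theta^{p-1}v_i)+\frac{2y}{N\theta}.
\]
\end{lem}

\begin{proof}
We have $e^{\phi(s)}\le1+s+|s|^p$ for all real $s$, as one checks separately for $|s|\le1$, $s>1$ and $s<-1$. Thus $A_i=\phi(\theta Y_i)-\theta d_i-\theta^pv_i$ satisfies $\E[e^{A_i}\mid\G_{i-2}]\le1$. Given $X$, the product of the $e^{A_i}$ over even $i$ therefore has mean at most one, and so does the product over odd $i$. The Cauchy--Schwarz inequality gives $\E[\exp(\frac12\sum_iA_i)\mid X]\le1$. Now apply Markov's inequality.
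\end{proof}

\subsection{Proof: Theorem \ref{th:rec}}

Apply Lemma \ref{lem:cat} to $\pm Z_{I,i}$ for all $I\in\mathcal I_j$ and $j\ge0$, with $y=x+(2j+3)\log2\le4(j+1)x$. Since $|\mathcal I_j|\le2^{j+1}$, the exceptional probabilities sum to at most $e^{-x}$. Outside this event, for all $j$,
\begin{equation}\label{e:level}
e_j:=\max_{I\in\mathcal I_j}|\hat D_I-D_I(\bar X_N)|\le\theta_j^{p-1}\bar v_j+\frac{8(j+1)x}{N\theta_j}.
\end{equation}
By Lemmas \ref{lem:W} and \ref{lem:Z}, we may take
\begin{equation}\label{e:v}
\bar v_j=\begin{cases}C\bar L_N^2\,2^{-j(2H-\gamma)}&\text{if }p=2,\ \gamma\ge a,\\[2pt]
C(1+\bar L_N^2)\,2^{-jH}e^{C/\eta}&\text{if }p=2-\eta,\ \gamma=0.\end{cases}
\end{equation}
For later use, note that \eqref{e:level} holds for any deterministic $\theta_j>0$, and that $\gamma$ and $p$ may depend on $j$.

Intervals of the same level are disjoint, so $|\hat\mu-\bar X_N|_\infty\le2\sum_je_j$. In case i),
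\[
e_j\le C\sqrt{x/N}\,\big\{\bar L_N^2(j+1)^32^{-j(2H-\gamma)}+(j+1)^{-2}\big\},
\]
which is summable because $\gamma<2H$. In case ii), choose $\eta=1/\sqrt{\log N}$. Then $\theta_j^{1-\eta}\le(j+1)^3\sqrt{x/N}\,N^{\eta/2}$, and therefore
\begin{equation}\label{e:slow}
e_j\le C\sqrt{x/N}\,\big\{(1+\bar L_N^2)(j+1)^32^{-jH}e^{C\sqrt{\log N}}+(j+1)^{-2}\big\}.
\end{equation}
Summation over $j$ completes the proof.\qed

\subsection{Proof: Theorem \ref{th:scb}}

\textit{Step 1: The repair model.} The scores
\[
S_i=\int_{i-1}^iz_u\{\mathsf R(du)-\kappa_u(1-O(u))\,du\}
\]
are stationary, square integrable martingale differences. By the ergodic theorem and the boundedness of $z$, the Hessian of the log-likelihood, divided by $N$, converges to $-\Sigma$ uniformly on shrinking neighborhoods of $\beta$. Concavity then gives
\begin{equation}\label{e:beta}
\sqrt N(\hat\beta-\beta)=N^{-1/2}\Sigma^{-1}\sum_{i=1}^NS_i+o_\PR(1).
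\end{equation}

Write $Z_{I,i}^b$ for the coefficient computed with parameter $b$, so that $Z_{I,i}=Z_{I,i}^\beta$. On a small fixed ball around $\beta$, each nonzero factor \eqref{e:w} changes by a factor of at most $3/2$, and its logarithm has a bounded gradient. The same is true for $\kappa_u^{-1}$. As $(n+1)(3/2)^n\le3^n$, we have on this ball
\[
|\nabla_bZ_{I,i}^b|\le Y_{I,i}:=C\,3^nW\epsilon^{-1}\int_c^{c+\epsilon}|X(u)-X(T)|\,\Lambda(du).
\]
For the index $*$, take $Y_{*,i}=C\int_{i-1}^i|X|\,d\Lambda$. Conditioning on $\G_T$ and using Lemma \ref{lem:W}(i), we obtain
\begin{equation}\label{e:Y}
\E[Y_{I,i}\mid\G_{i-2}]\le CL_i2^{-jH},\qquad I\in\mathcal I_j .
\end{equation}

\textit{Step 2: High levels.} Fix $A\ge1$ and suppose that $|\hat\beta-\beta|\le AN^{-1/2}$. For large $N$,
\[
|\phi(\theta_jZ_{I,i}^{\hat\beta})-\phi(\theta_jZ_{I,i})|\le2\phi(\theta_jAN^{-1/2}Y_{I,i}).
\]
Apply Lemma \ref{lem:cat} with $p=1$ to the variables $AN^{-1/2}Y_{I,i}$, using \eqref{e:Y} and the union bound that led to \eqref{e:level}. Combine this with \eqref{e:level} for $x=A$ and $\theta_j=(j+1)^3N^{-1/2}$. Outside a further event of probability at most $2e^{-A}$, the plug-in coefficients satisfy
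\[
\sqrt N\max_{I\in\mathcal I_j}|\hat D_I-D_I(\bar X_N)|\le CA(1+\bar L_N^2)\big\{(j+1)^32^{-j(2H-\gamma)}+2^{-jH}+(j+1)^{-2}\big\}
\]
for all $j$. The right-hand side is summable, and $\bar L_N=O_\PR(1)$. Hence the levels $j>J$ of $\sqrt N(\hat\mu-\bar X_N)$ tend to zero in probability in $\mathbb B$, as first $N\to\infty$ and then $J\to\infty$.

\textit{Step 3: Low levels.} Fix $I\in\mathcal I_j$. The stationary sequences $Z_{I,i}^2$ and $Y_{I,i}$ are integrable, so $\max_{i\le N}|Z_{I,i}^{\hat\beta}|=o_\PR(\sqrt N)$. With probability tending to one, the truncation in $\hat D_I$ is thus inactive. Let $\dot D_I=\E\nabla_bZ_{I,1}^\beta$. The gradient is continuous in $b$ and dominated by $Y_{I,i}$, so the ergodic theorem and \eqref{e:beta} yield
\[
\sqrt N\{\hat D_I-D_I(\bar X_N)\}=N^{-1/2}\sum_{i=1}^N\zeta_{I,i}+o_\PR(1),\qquad
\zeta_{I,i}=Z_{I,i}-D_I(X_i)+\dot D_I^\top\Sigma^{-1}S_i .
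\]
The variable $\zeta_{I,i}$ is $\G_i$-measurable and has conditional mean zero given $\G_{i-2}$. Lemmas \ref{lem:W} and \ref{lem:Z} and \eqref{e:Y} give $\|\zeta_{I,i}\|_2\le C2^{-j(H-\gamma/2)}$. Now
\[
m_{I,i}=\zeta_{I,i}-\E[\zeta_{I,i}\mid\G_{i-1}]+\E[\zeta_{I,i+1}\mid\G_i]
\]
defines stationary ergodic martingale differences. Their partial sums differ from those of $\zeta_{I,i}$ by $O_\PR(1)$.

Let $(V_I)$ be a centered Gaussian family with covariances $\E[m_{I,1}m_{I',1}]$. We use the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). It requires the summed conditional variances to converge in probability to a constant, together with the conditional Lindeberg condition. Both follow from the ergodic theorem. By the Cram\'er--Wold device, the normalized sums of finitely many $m_{I,i}$ over the $K$ blocks converge jointly to independent copies of $(V_I)$.

The martingale property and both conditions are preserved when we condition on events in $\sigma(X)\subset\G_0$ whose probabilities stay away from zero, even if these events depend on $N$. Taking events defined by the block sums in (E), we conclude that the two sets of block sums converge jointly, with independent limits.

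\textit{Step 4: Conclusion.} We have $\E\max_{I\in\mathcal I_j}|V_I|\le C\sqrt{j+1}\,2^{-j(H-\gamma/2)}$. Therefore $V=\sum_IV_Ih_I$ converges almost surely in $\mathbb B$. By Steps 2 and 3 and the approximation theorem for weak limits (Billingsley, 1999, Theorem 3.2), the processes $\sqrt{N/K}(\hat\mu^{(k)}-\mu)$, $k\le K$, converge jointly to independent copies of $U+V$. The case $K=1$ is the first assertion.

The vector $\sqrt N(\tilde\mu-\mu,\hat\Delta_1,\dots,\hat\Delta_{K-1})$ is an orthogonal transform of these $K$ processes. It therefore also converges to $K$ independent copies of $U+V$. In particular, $\hat q=O_\PR(N^{-1/2})$.

The distribution function of the norm of a centered Gaussian element of a separable Banach space is positive and log-concave on $(0,\infty)$ (Bogachev, 1998), and hence continuous there. It has no atom at zero unless the element vanishes. Thus the $K$ limiting norms are exchangeable and almost surely distinct. The band fails when the first norm exceeds the $(\alpha K)$th largest of the others. In the limit, this means that it is among the $\alpha K$ largest of all $K$, which has probability $\alpha$.\qed

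\begin{lem}\label{lem:E}
Let $X_i$ be a fixed measurable function of $(\dots,\eta_{i-1},\eta_i)$, with i.i.d.\ $\eta_i$. Let $X_i'$ be the version of $X_i$ in which $\eta_0$ is replaced by an independent copy. If $\E L_1^2<\infty$ and $\sup_t\|X_i(t)-X_i'(t)\|_2\le C\chi^i$ for some $\chi<1$, then (E) holds.
\end{lem}

\begin{proof}
Block sums of finitely many Haar coefficients converge to independent Gaussian vectors by the invariance principle for summable physical dependence measures (Wu, 2005). It remains to control the high levels.

Equip $\R^{\mathcal I_j}$ with the $\ell_q$-norm for $q=j+2$, which lies between the maximum norm and twice that norm. Martingale differences in this space satisfy $\E|\sum_id_i|_q^2\le(q-1)\sum_i\E|d_i|_q^2$ (Pinelis, 1994). Expand the vector $(D_I(X_i-\mu))_{I\in\mathcal I_j}$ into its martingale increments with respect to $\eta_i,\eta_{i-1},\dots$. The increment at lag $k$ is distributed as a conditional expectation of $(D_I(X_k-X_k'))_{I\in\mathcal I_j}$. Its $L^2(\ell_q)$-norm is therefore at most $C\min\{2^{-jH},2^{j/2}\chi^k\}$. Summing over $k$ gives
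\[
\sqrt N\,\Big\|\max_{I\in\mathcal I_j}|D_I(\bar X_N-\mu)|\Big\|_2\le C(j+1)^{3/2}2^{-jH}.
\]
This bound is summable in $j$, so the block sums converge in $\mathbb B$. The limit lies in the closed subspace $\mathcal C[0,1]$.
\end{proof}

\subsection{Proof: Theorem \ref{th:opt}}

\textit{Step 1: Upper bounds.} Take $x=\log(2/\alpha)$. By Markov's inequality, $|\bar X_N-\mu|_\infty\le2L/(\alpha\sqrt N)$ with probability at least $1-\alpha/2$. The upper bound in i) now follows from Theorem \ref{th:rec} with $\gamma=a$.

For ii), let $J=\lceil C_1\sqrt{\log N}\rceil$. On the levels $j\le J$, use $\gamma=a$ and $\theta_j=2^{j(H-a/2)}\sqrt{(j+1)x/N}$. By \eqref{e:level} and \eqref{e:v},
\[
\sum_{j\le J}e_j\le CN^{-1/2}J^{3/2}2^{J(a/2-H)} .
\]
On the levels $j>J$, use $\gamma=0$ and the $\theta_j$ from \eqref{e:muhat}. If $C_1$ is large enough, \eqref{e:slow} gives $\sum_{j>J}e_j\le CN^{-1/2}$. This proves the upper bound in ii).

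\medskip
\textit{Step 2: The reference law.} Let $N$ be large and put
\[
\ell=\tfrac12\sqrt{\log N},\quad\epsilon=e^{-\ell},\quad m=\lfloor1/(2\epsilon)\rfloor,\quad
\lambda_0=\lambda(1-1/\ell),\quad a_0=\frac{\lambda_0}{\lambda_0+\kappa}.
\]
Then $0\le a-a_0\le1/\ell$, so $\epsilon^{a_0}\le e\,\epsilon^a$. Choose closed intervals $I_1,\dots,I_m\subset[1/2,1]$ of length $\epsilon$ with disjoint interiors, and let
\[
X_i=\sum_{k=1}^m\xi_{i,k}\psi_k,\qquad\psi_k(t)=\tfrac L4\operatorname{dist}(t,\R\setminus I_k)^H,\qquad\xi_{i,k}\in\{-1,1\}.
\]
For any signs, $L_i\le L$. If the sign vectors of different days are i.i.d., Hoeffding's lemma gives
\[
\E|\bar X_N-\mu|_\infty\le L\epsilon^H\sqrt{2\log(2m)/N}\le LN^{-1/2}.
\]
Under $P_0$, the sensor is the stationary Markov chain with failure rate $\lambda_0$ and repair rate $\kappa$. The signs are independent, symmetric and independent of the sensor. Thus $P_0\in\mathcal P_N$, with $\mu=0$.

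\medskip
\textit{Step 3: A martingale that avoids observation.} Consider the chain on $[0,1]$, with its natural filtration $(\mathcal F_t)$. Fix $I_k=[c,c+\epsilon]$, and let $E$ be the event that the sensor is on at some time in $I_k$. Put $y_t=c+\epsilon-t$ and $n^*=\lceil\ell/\log2\rceil$. Let $n_t$ count the failures in $(0,t]$, and let $\tau$ be the minimum of $c$ and the time of the $n^*$th failure. Set $\varrho_t=a_0/(\lambda_0y_t)$ for $t\le\tau$ and $\varrho_t=1$ afterwards. Then
\[
\Gamma_t=\exp\Big(-\lambda_0\int_0^t(\varrho_u-1)O(u)\,du\Big)\prod_{\text{failures }F\in(0,t]}\varrho_F
\]
is a positive martingale with $\Gamma_0=1$ that jumps only at failures. Since $\varrho_t\le1/(\kappa\epsilon)$ and $1/\log2<3/2$, for large $N$ we have
\begin{equation}\label{e:sup}
\max\{\Gamma_t,\ \Gamma_{t-}\varrho_t\}\le e^\lambda(\kappa\epsilon)^{-n^*}\le e^{3\ell^2/2}=N^{3/8}.
\end{equation}
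We claim that, for either initial state,
\begin{equation}\label{e:hide}
\E_0[\Gamma_1^2\I_E\mid O(0)]\le\sigma^2:=C\epsilon^a .
\end{equation}

For $\rho\ge1$ and positive smooth functions $A$ and $B$, consider the bounded process
\[
\Xi_t=\rho^{n_t}\Gamma_t^2e^{-\lambda_0t}\{A(y_t)O(t)+B(y_t)(1-O(t))\},\qquad t\le\tau .
\]
After division by $\rho^{n_t}\Gamma_t^2e^{-\lambda_0t}$, its drift in the on state equals
\[
-A'-\lambda_0A-2\lambda_0(\varrho-1)A+\lambda_0(\rho\varrho^2B-A)=-A'-\frac{2a_0}yA+\frac{\rho a_0^2}{\lambda_0y^2}B .
\]
In the off state it is at most $-B'+\kappa A$. Using $a_0\kappa/\lambda_0=1-a_0$, we check two choices.
\begin{itemize}
\item For $\rho=1$, $A=y^{-a_0}$ and $B=\kappa y^{1-a_0}/(1-a_0)$, both expressions vanish. Call this process $\Xi^{(1)}$.
\item For $\rho=2$, $A=1$ and $B=\kappa y$, they equal $-2a_0^2/y$ and $0$. Call this process $\Xi^{(2)}$.
\end{itemize}
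Both processes, stopped at $\tau$, are thus supermartingales. Their initial values are bounded by a constant because $y_0\in[1/2,1]$.

We have $\Gamma_1=\Gamma_\tau$ and $P_0(E\mid\mathcal F_\tau)\le O(\tau)+\kappa y_\tau(1-O(\tau))$. If $\tau=c$, then $y_\tau=\epsilon$. If $\tau<c$, then $O(\tau)=0$ and $2^{-n_\tau}\le\epsilon$. In both cases,
\[
\Gamma_\tau^2P_0(E\mid\mathcal F_\tau)\le e^\lambda\big(\epsilon^{a_0}\Xi_\tau^{(1)}+\epsilon\,\Xi_\tau^{(2)}\big).
\]
Taking expectations proves \eqref{e:hide}.

\medskip
\textit{Step 4: The alternatives.} Let $\Gamma_{i,k}$ and $E_{i,k}$ denote $\Gamma_1$ and $E$, computed for $I_k$ from the sensor path on day $i$. Put
\[
\delta^2=\frac{\log m}{2N\sigma^2}.
\]
Then $\delta=N^{-1/2+o(1)}$, so $\delta N^{3/8}\le N^{-1/9}$ for large $N$. Under $P_k$, the sensor has the same law as under $P_0$. Given the sensor, all signs are independent, with $\E[\xi_{i,k}\mid O]=\delta\Gamma_{i,k}$, and the signs $\xi_{i,k'}$ with $k'\ne k$ are symmetric.

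We check that $P_k\in\mathcal P_N$. Given the sensor and the signs up to the end of a day, the following days have density $\prod_i(1+\delta\xi_{i,k}\Gamma_{i,k})$ with respect to $P_0$. Integrating out the sensor path of these days, last day first, replaces each $\Gamma_{i,k}$ by its conditional mean $1$. Hence the signs of future days are independent of the past. The curves are therefore i.i.d., with mean $\mu_k=\delta\psi_k$.

For the same reason, given all signs and the sensor up to time $i-1$, the path on day $i$ has the density process
\[
\frac{1+\delta\xi_{i,k}\Gamma_t}{1+\delta\xi_{i,k}},\qquad0\le t\le1,
\]
with respect to the Markov chain. This process does not jump at repairs, so the repair hazard is still $\kappa$. By \eqref{e:sup}, the failure hazard is
\[
\lambda_0\,\frac{1+\delta\xi_{i,k}\Gamma_{t-}\varrho_t}{1+\delta\xi_{i,k}\Gamma_{t-}}\le\lambda\Big(1-\frac1\ell\Big)\frac{1+N^{-1/9}}{1-N^{-1/9}}\le\lambda
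\]
for large $N$. Thus (A) and (B) hold.

\medskip
\textit{Step 5: Indistinguishability.} The data are a function of the sensor path on $[-1,N]$ and of the variables $\xi_{i,k}\I_{E_{i,k}}$ for $0\le i\le N$ and $k\le m$. For these variables, the likelihood ratio of $P_k$ to $P_0$ is
\[
\mathcal L_k=\prod_{i=0}^N\big(1+\delta\xi_{i,k}\Gamma_{i,k}\I_{E_{i,k}}\big).
\]
Averaging over the signs gives $\E_0[\mathcal L_k\mathcal L_{k'}]=1$ for $k\ne k'$. By the Markov property and \eqref{e:hide},
\[
\E_0\mathcal L_k^2=\E_0\prod_{i=0}^N\big(1+\delta^2\Gamma_{i,k}^2\I_{E_{i,k}}\big)\le(1+\delta^2\sigma^2)^{N+1}\le m^{2/3}.
\]
Consequently, $\E_0(m^{-1}\sum_k\mathcal L_k-1)^2\le m^{-1/3}\to0$. The laws of the data under $P_0$ and under $\bar P=m^{-1}\sum_kP_k$ thus have total variation distance $o(1)$.

An honest band contains one of $\mu_1,\dots,\mu_m$ with $\bar P$-probability at least $1-\alpha$. With $P_0$-probability at least $1-2\alpha-o(1)$, it therefore contains both some $\mu_k$ and the zero function. Its maximal width is then at least
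\[
|\mu_k|_\infty=\tfrac L4\delta(\epsilon/2)^H\ge C^{-1}N^{-1/2}\sqrt\ell\,e^{(a/2-H)\ell}.
\]
Inserting $\ell=\frac12\sqrt{\log N}$ gives the lower bound in ii) and the last assertion of the theorem.

Finally, for the lower bound in i), take one fixed bump and an independent sensor. Compare i.i.d.\ signs with mean $0$ and with mean $c_1N^{-1/2}$. For small $c_1$, the total variation distance is below $1-2\alpha$ even with complete data. The argument just given then yields $r_N\ge c_0N^{-1/2}$.\qed

\subsection{Non-identifiability without a repair model}\label{sec:nonid}

We prove the claim in Remark \ref{rem:ass}. Use the construction of Steps 2 and 4 with a single bump on $[1/2,1]$, and with a chain that has failure rate $\lambda/2$ and repair rate $(1+\eta/2)\kappa$. Replace the martingale of Step 3 by
\[
\Gamma_t=\frac{P_0(E^c\mid\mathcal F_t)}{P_0(E^c\mid\mathcal F_0)},
\]
which is bounded and now jumps at repairs as well. For a small fixed $\delta>0$, both hazards under $P_1$ differ from those under $P_0$ by a factor $1+O(\delta)$. They therefore lie in $[0,\lambda]$ and $[\kappa,(1+\eta)\kappa]$, respectively. Since $\Gamma_1\I_E=0$, the likelihood ratio in Step 5 equals one for every $N$. The data thus have the same law under $P_0$ and $P_1$, while the mean functions are $0$ and $\delta\psi_1$.\qed

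\end{document}
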